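# Infinitely many Dirac–Maxwell solitary waves at every admissible frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Dirac–Maxwell system has a nonzero solitary wave $\phi(x)e^{-i\omega t}$ with $\phi\in H^{1/2}(\mathbb R^3)$ if and only if $-m<\omega\le m$. For every such $\omega$, including the threshold $\omega=m$, there are infinitely many solitary waves with any prescribed half-integer angular momentum and either parity. Their charges tend to infinity. They form infinitely many families, each of which bifurcates at $\omega=-m$ from a solution of the Choquard equation along a convergent Puiseux series. No nondegeneracy hypothesis is used.

## 1. Introduction

Write $p=-i\nabla$ and $N(x)=1/(4\pi|x|)$. Let $\sigma_j$ be the Pauli matrices, and put
$$\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
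Solitary waves of the Dirac–Maxwell system are the solutions $\phi\in H^{1/2}(\mathbb R^3,\mathbb C^4)$ of
$$\omega\phi=\alpha\cdot(p-q\mathbf A)\phi+m\beta\phi+qA^0\phi,\qquad A^0=qN*|\phi|^2,\quad \mathbf A=qN*(\phi^*\alpha\phi).\tag{1}$$
In the theorems and proofs we take $m=q=1$. The general case follows on replacing $(\omega,\phi)$ by $(m\omega,\ m^{3/2}|q|^{-1}\phi(m\,\cdot))$.

### Previous results

- Wakano [18] and Lisi [14] found solitary waves numerically. Lisi's computations point to infinitely many families near $\omega=-m$.
- Esteban, Georgiev and Séré [10] proved that a solution exists for each $\omega\in(-m,0)$. Abenda [1] extended this to $(-m,m)$, using axial symmetry. These papers also give multiplicity results for the Klein–Gordon–Dirac and Coulomb–Dirac models. Unlike (1), those models admit a radial reduction.
- Comech and Stuart [9] constructed one smooth branch for $\omega$ near $-m$, bifurcating from the Choquard ground state. It satisfies $\|\phi\|_2^2=O(\sqrt{m+\omega})$ and $\|\phi\|_\infty=O(m+\omega)$. They point out that multiplicity for (1) is hard to reach variationally, and that their own method would need nondegeneracy of the excited Choquard states.
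- Nolasco [16] constructed an $L^2$-normalized solution. For the Dirac–Coulomb model, which omits $\mathbf A$, Chen, Guo and Zeng [8] proved uniqueness, nondegeneracy and expansions of ground states near the nonrelativistic limit.
- Radford [17] proved that $|\omega|\le m$ under weighted decay assumptions and a nondegeneracy condition on the current. He also studied the decay that solutions with $|\omega|=m$ would have.

### Results

Fix $\ell\in\mathbb Z$ and $\varsigma\in\{\pm1\}$. In cylindrical coordinates $(r,\theta,x_3)$, let $\mathcal S$ be the real vector space of spinors satisfying
$$\Psi=\big(f_1e^{i\ell\theta},\ f_2e^{i(\ell+1)\theta},\ if_3e^{i\ell\theta},\ if_4e^{i(\ell+1)\theta}\big)^T,\qquad \Psi(-x)=\varsigma\beta\Psi(x),\tag{2}$$
with real $f_j=f_j(r,x_3)$. This is the usual axial ansatz [18, 14, 1], with third component of angular momentum $\ell+\frac12$ and parity $\varsigma$.

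For $\omega>-1$ put
$$\mu=1+\omega,\qquad \phi(x)=\begin{pmatrix}-i\mu^{3/2}\,w(\sqrt\mu\,x)\\ i\mu\,u(\sqrt\mu\,x)\end{pmatrix},\qquad z=(u,w).\tag{3}$$
Then (1) is equivalent to
$$\begin{aligned}\sigma\cdot(p+\mu\mathcal A)w+(1-V)u&=0,& V&=N*(|u|^2+\mu|w|^2),\\ \sigma\cdot(p+\mu\mathcal A)u-(2-\mu+\mu V)w&=0,& \mathcal A&=2N*\operatorname{Re}(u^*\sigma w).\end{aligned}\tag{4}$$
At $\mu=0$ this says that $w=\frac12\sigma\cdot p\,u$ and that $u:\mathbb R^3\to\mathbb C^2$ solves the Choquard equation
$$-\tfrac12\Delta u+u=(N*|u|^2)u.$$

**Theorem 1.** *Fix $\ell$ and $\varsigma$. There are constants $0<\lambda_1<\Lambda_1<\lambda_2<\Lambda_2<\cdots\to\infty$ and, for every $k\ge1$ and every $\mu\in[0,2]$, a smooth solution $z_k(\mu)=(u_k,w_k)\in\mathcal S$ of (4) with the following properties.*

*(a) $\lambda_k\le\|u_k\|_2^2+\mu\|w_k\|_2^2\le\Lambda_k$.*

*(b) For all $j\ge0$, with positive constants independent of $\mu$,*
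$$|\nabla^jz_k(\mu)(y)|\le C_{k,j}\exp\big(-\gamma_k(\sqrt{|y|}+\sqrt{2-\mu}\,|y|)\big).$$

*(c) For some integer $n_k\ge1$ and all small $\mu\ge0$, there is an expansion, convergent in $H^2$,*
$$z_k(\mu)=z_k(0)+\sum_{j\ge1}\mu^{j/n_k}z_{k,j}.$$
*Moreover, $z_k:(0,2)\to H^2$ is real analytic outside a set that has no accumulation point in $[0,2)$.*

*In particular, for every $\omega\in(-1,1]$, equation (1) has infinitely many solutions $\phi_k$ with angular momentum $\ell+\frac12$ and parity $-\varsigma$, and*
$$\lambda_k\sqrt{1+\omega}\le\|\phi_k\|_2^2\le\Lambda_k\sqrt{1+\omega},\qquad\|\phi_k\|_\infty\le C_k(1+\omega).$$

The $\phi_k$ have different charges, so no two are related by a Euclidean motion or a gauge transformation.

**Theorem 2.** *If $\omega\le-1$ or $\omega>1$, the only solution of (1) in $H^{1/2}$ is $\phi=0$.*

To my knowledge, the following are new for the full system (1):

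1. infinitely many solutions at a fixed frequency within a fixed symmetry class;
2. existence at the threshold $\omega=m$;
3. infinitely many small-amplitude branches, in place of the single branch of [9];
4. the exact range of frequencies, with no assumption beyond $\phi\in H^{1/2}$.

We do not claim that the limits $u_k(0)$ are the radial nodal Choquard states, that $n_k=1$, or that the families are continuous on all of $[0,2]$.

### Method

Axial symmetry does not give compactness, because a solution could split into pieces lying far apart along the axis. We exclude this by force balance. Two pieces at distance $L$ attract with a force of order at least $L^{-2}$, while the Dirac stress between them is $O(e^{-\gamma\sqrt L})$. This estimate is uniform in $\omega$. It also survives a regularization that makes the problem compact, and we apply a minimax argument to the regularized problem.

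Force balance across a plane is familiar from static many-body problems [5]. Long-range attraction was used in a different way to gain compactness for the Choquard equation in [11]. The positivity of the kernel $K$ below is a key observation of [10].

## 2. Preliminaries

We write $\langle f,g\rangle=\operatorname{Re}\int f^*g$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and we sum over repeated indices. Positive constants $C$ and $\kappa$ may change from line to line.

Let $\mathcal D(f,g)=\int f\,(N*g)$ and $\mathcal D(f)=\mathcal D(f,f)$. This form is positive definite, and
$$\kappa\|N*f\|_6^2\le\mathcal D(f)\le C\|f\|_{6/5}^2.$$
Hardy's inequality gives $\|N*(fg)\|_\infty\le C\|f\|_2\|\nabla g\|_2$. By the Leibniz rule,
$$\|N*(fg)\|_{W^{s,\infty}}\le C_s\|f\|_{H^s}\|g\|_{H^s},\qquad s=1,2,\dots\tag{5}$$

### The regularized equation

For $0\le\delta\le1$ let $a(x)=(1+\delta^2|x|^2)^{-1/2}$. To $\Psi\in H^{1/2}$ we associate
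$$\rho=a|\Psi|^2,\qquad J=a\Psi^*\alpha\Psi,\qquad V=N*\rho,\qquad A=N*J,$$
$$U=aV,\qquad W=a(V-\alpha\cdot A),\qquad K(x,y)=\rho(x)\rho(y)-J(x)\cdot J(y),$$
$$Q(\Psi)=\langle W\Psi,\Psi\rangle=\iint K(x,y)N(x-y)\,dx\,dy.$$
Since $|J|\le\rho$, we have
$$0\le K(x,y)\le2\rho(x)\rho(y),\qquad 0\le W\le2U,$$
the second in the sense of Hermitian matrices. The functional $Q$ is a continuous quartic form in $\sqrt a\,\Psi\in L^{12/5}$, and $Q'(\Psi)=4W\Psi$.

We consider equations of the form
$$c\,\alpha\cdot p\,\Psi+M\Psi=W\Psi,\tag{6}$$
where $c>0$ and $M$ is a constant Hermitian matrix.

**Lemma 3.** *Let $\Psi\in H^{1/2}$ solve (6). Then $\Psi\in H^s$ for all $s$, the potentials $V,A$ and their derivatives tend to zero at infinity, and $\operatorname{div}(\Psi^*\alpha\Psi)=0$. With $T_{jl}=\operatorname{Re}(\Psi^*\alpha_jp_l\Psi)$, every globally Lipschitz vector field $X$ satisfies*
$$c\int\partial_jX_l\,T_{jl}=\frac1{8\pi}\iint K(x,y)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}-\int\frac{X\cdot\nabla a}{a}\,\Psi^*W\Psi.\tag{7}$$
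*If $\delta=0$, then*
$$\langle M\Psi,\Psi\rangle=\tfrac12Q(\Psi).\tag{8}$$

*Proof.* Since $W\in L^6$ and $\Psi\in L^3$, the equation gives $\Psi\in H^1$. Then (5) gives $\Psi\in H^s$ by induction. All derivatives of $\rho$ and $J$ lie in $L^1\cap L^\infty$, so their Newton potentials vanish at infinity.

We have $c\,\alpha_j\partial_j\Psi=i(W-M)\Psi$, and $W-M$ is Hermitian. This gives $\operatorname{div}(\Psi^*\alpha\Psi)=0$ and
$$c\,\partial_jT_{jl}=\Psi^*(\partial_lW)\Psi=\frac{\partial_la}{a}\Psi^*W\Psi-\int K(x,y)\frac{x_l-y_l}{4\pi|x-y|^3}\,dy.$$
For compactly supported $X$, integration by parts and symmetrization in $x,y$ give (7).

For general $X$, apply this to $\chi(x/n)X(x)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. These fields have uniformly bounded Lipschitz constants, and $|X||\nabla a|/a$ is bounded. Dominated convergence therefore applies as $n\to\infty$.

For $\delta=0$ and $X=x$, identity (7) reads $c\langle\alpha\cdot p\Psi,\Psi\rangle=Q/2$. Pairing (6) with $\Psi$ then gives (8). ∎

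### Symmetry and coercivity

Let $R_t$ be the rotation by the angle $t$ about the $x_3$-axis, and let $\Sigma_3=\operatorname{diag}(\sigma_3,\sigma_3)$. The space $\mathcal S$ is the fixed space of the compact group of real-linear isometries generated by
$$\Psi\mapsto e^{it(\ell+\frac12-\frac12\Sigma_3)}\Psi(R_{-t}x),\qquad\Psi\mapsto\beta\overline{\Psi(x_1,-x_2,x_3)},\qquad\Psi\mapsto\varsigma\beta\Psi(-x).$$
These maps commute with $\alpha\cdot p$ and $\beta$, and they preserve $Q$. Hence they also commute with $\Psi\mapsto W\Psi$. Put $E=H^{1/2}\cap\mathcal S$.

For $\Psi\in E$, the density $\rho$ is even and axially symmetric. On the half-plane $\theta=0$, the upper spinor is real and the lower one is imaginary, so $J_1=J_3=0$ there. By rotation covariance, $J=J_\theta(r,x_3)e_\theta$. Thus $J$ has integral zero over every ball centred on the axis. For any two such balls,
$$\iint_{B\times B'}K=\int_B\rho\,\int_{B'}\rho.\tag{9}$$

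Let $[f]=\sup_\square\|f\|_{L^2(\square)}$, where $\square$ runs over the unit lattice cubes.

**Lemma 4.** *Uniformly in $\delta$,*
$$[\sqrt a\,\Psi]\le CQ(\Psi)^{1/4}\qquad(\Psi\in E).\tag{10}$$
*Also, if $|g|\le|f|$, then*
$$\|g\|_{12/5}\le C[g]^{1/12}\|f\|_{H^{1/2}}^{11/12}.\tag{11}$$

*Proof.* Let the centre of $\square$ be at distance $r$ from the axis. At least $\kappa(1+r)$ disjoint rotated copies of $\square$ lie in a ball $B$ of radius $1+r$ centred on the axis. By $K\ge0$ and (9),
$$Q\ge\frac{(\int_B\rho)^2}{8\pi(1+r)}\ge\kappa\Big(\int_\square\rho\Big)^2.$$
This is (10).

Inequality (11) is a form of Lions's lemma [13]. Hölder's inequality gives
$$\|g\|_{L^{12/5}(\square)}\le[g]^{1/2}\|f\|_{L^3(\square)}^{1/2},\qquad \|g\|_{L^{12/5}(\square)}\le\|f\|_{L^3(\square)}.$$
Hence $\int_\square|g|^{12/5}\le[g]^{1/5}\|f\|_{L^3(\square)}^{11/5}$. Now sum over the cubes. The Sobolev inequality on each cube gives $\sum_\square\|f\|^2_{L^3(\square)}\le C\|f\|_{H^{1/2}}^2$, and (11) follows. ∎

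### The rescaled operator

For $0<\mu\le2$ put
$$c=\mu^{-1/2}\ge2^{-1/2},\qquad\nu=2c^2-1=c^2(2-\mu),\qquad H_c=\begin{pmatrix}1&c\,\sigma\cdot p\\c\,\sigma\cdot p&-\nu\end{pmatrix}.$$
Write $\Psi=(u,v)$ and $w=cv$. System (4) is the case $\delta=0$ of
$$H_c\Psi=W\Psi.\tag{12}$$
Call $(c,\delta)$ **admissible** if $c\ge2^{-1/2}$ and $0\le\delta\le\min(1,\nu)$. Unless stated otherwise, constants below are independent of the admissible pair.

We have $H_c=(e_c+1)P^+-(e_c+\nu)P^-$, where
$$P^\pm=\frac12\Big(1\pm\frac{\alpha\cdot p/c+\beta}{\sqrt{1+|p|^2/c^2}}\Big),\qquad e_c=\frac{|p|^2}{1+\sqrt{1+|p|^2/c^2}}.$$
Here $\kappa\min(|p|^2,|p|)\le e_c\le|p|^2/2$. Each derivative of the symbol $P^+(p)$ is bounded uniformly in $c$.

Set $\Psi^\pm=P^\pm\Psi$, $E^\pm=P^\pm E$ and $\|\Psi\|_c^2=\langle|H_c|\Psi,\Psi\rangle$. Then $\|\Psi^+\|_2\le\|\Psi^+\|_c$, and
$$\|\Psi^+\|_{H^{1/2}}+\|u\|_{H^{1/2}}+\|\Psi\|_{L^3+L^6}\le C\|\Psi\|_c.\tag{13}$$
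The bound on $\Psi^+$ is immediate. For $u$, note that $(u,0)=P^+(0)\Psi$, so that $|\hat u|\le|\hat\Psi^+|+C\min(1,|p|)|\hat\Psi|$. For the last term, split $\Psi$ at $|p|=1$ and use $\dot H^1\subset L^6$ and $\dot H^{1/2}\subset L^3$.

For fixed $c$ with $\nu>0$, the norm $\|\cdot\|_c$ is equivalent to the $H^{1/2}$ norm. The action of (12) is
$$I(\Psi)=\tfrac12\|\Psi^+\|_c^2-\tfrac12\|\Psi^-\|_c^2-\tfrac14Q(\Psi).$$

**Lemma 5.** *If $\Psi\in E$ and $I'(\Psi)\Psi^+=I'(\Psi)\Psi^-=0$, then $I(\Psi)=Q/4$ and*
$$\|\Psi\|_c\le CQ^{1/2}\mathcal D(\rho)^{1/4}.$$

*Proof.* We have $\|\Psi^+\|_c^2-\|\Psi^-\|_c^2=Q\ge0$, so $I=Q/4$. Since $W\ge0$,
$$\|\Psi\|_c^2\le2\|\Psi^+\|_c^2=2\langle W\Psi,\Psi^+\rangle\le2Q^{1/2}\langle W\Psi^+,\Psi^+\rangle^{1/2}.$$
Finally, $\langle W\Psi^+,\Psi^+\rangle\le2\mathcal D(\rho,|\Psi^+|^2)\le C\mathcal D(\rho)^{1/2}\|\Psi\|_c^2$ by (13). ∎

## 3. Uniform compactness

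**Proposition 6.** *For every $Q_0>0$ there are $C,\gamma>0$ with the following property. Let $(c,\delta)$ be admissible, and let $\Psi=(u,v)\in E$ solve (12) with $Q(\Psi)\le Q_0$. Then $z=(u,cv)$ satisfies*
$$\|z\|_{H^1}^2+\int e^{\gamma(\sqrt{|x|}+\sqrt{2-\mu}\,|x|)}|z|^2\,dx\le C.$$

*Proof.* Assume $\Psi\ne0$, so that $U>0$ everywhere. In this proof constants may depend on $Q_0$.

With $\Pi=\sigma\cdot(cp+aA)$, equation (12) reads
$$(1-U)u=-\Pi v,\qquad(\nu+U)v=\Pi u.$$
Let $G$ be real, bounded and Lipschitz. Pair these equations with $Gu$ and $Gv$ and add. Since $\Pi$ is symmetric,
$$\int G\big((1-U)|u|^2+(\nu+U)|v|^2\big)=\langle ic(\sigma\cdot\nabla G)u,v\rangle.\tag{14}$$

**Step 1: energy bounds.** Taking $G=1$ gives $\int U|v|^2\le\int U|u|^2$. Therefore
$$\mathcal D(\rho)=\int U|\Psi|^2\le2\mathcal D(\rho,a|u|^2),$$
and so $\mathcal D(\rho)\le4\mathcal D(a|u|^2)$. By (10), (11) and (13),
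$$\mathcal D(\rho)^{1/4}\le C\|\sqrt a\,u\|_{12/5}\le C\|\Psi\|_c^{11/12}.$$
Lemma 5 now yields
$$\|\Psi\|_c+\mathcal D(\rho)+\|V\|_6\le C.$$

In particular, $\{U>1\}$ has bounded measure. Using (13) again,
$$\|W\Psi\|_2^2\le4\int U^2|\Psi|^2\le4\mathcal D(\rho)+4\|V\|_6^2\,\|\Psi\|^2_{L^3(\{U>1\})}\le C.\tag{15}$$
Thus $\|H_c\Psi\|_2\le C$. Since $|p|^2\le C(e_c+e_c^2)$, we obtain $\|\nabla\Psi\|_2\le C$, and hence $\|\rho\|_3\le C$.

**Step 2: the core.** For $0<s\le R$ and every $y$,
$$V(y)\le Cs+\frac1{4\pi s}\int_{B_R(y)}\rho+CR^{-1/2}.\tag{16}$$
The first term bounds the contribution of $B_s(y)$, by Hölder's inequality. The second bounds that of $B_R(y)\setminus B_s(y)$. If $x\notin B_R(y)$ and $y'\in B_R(y)$, then $|x-y'|\le2|x-y|$. So the remaining contribution is at most $2\inf_{B_R(y)}V\le CR^{-1/2}\|V\|_6$. Taking $s=R=1$ in (16) shows that $\|V\|_\infty\le C$.

Define the core $Z=\{U\ge\frac12\}$. It is compact, and it is invariant under $x\mapsto-x$ and under rotations about the axis. It is nonempty, because otherwise (14) with $G=1$ would force $\Psi=0$.

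Fix $s,R$ so that $Cs+CR^{-1/2}\le\frac14$ in (16). Then
$$\int_{B_R(y)}\rho\ge\kappa\qquad(y\in Z).\tag{17}$$
Any $n$ disjoint balls of this kind contribute at least $n\kappa^2/(8\pi R)$ to $\mathcal D(\rho)$. Hence **$Z$ is covered by a bounded number of balls of radius $2R$.**

A circle covered by these balls has bounded diameter, so $Z$ lies within a bounded distance of the axis. Let $Z_3\subset\mathbb R$ be the projection of $Z$ onto the axis. By (17), there is a uniform $R_1$ such that
$$\int_{B_{R_1}(te_3)}\rho\ge\kappa\qquad(t\in Z_3).\tag{18}$$

**Step 3: decay away from the core.** Let $d(x)=\operatorname{dist}(x,Z)$. By (17), $V\ge\kappa/(1+d)$. On $Z$ we have $1/a\le2V\le C$, and $1/a$ is $\delta$-Lipschitz. Therefore
$$U\ge\frac{\kappa}{(1+d)(1+\delta d)}.$$
We deduce that
$$\nu+U\ge\frac{\kappa c^2}{1+d}.\tag{19}$$
Indeed, if $c\ge1$, then $\nu\ge c^2$. If $c<1$ and $\delta d\le1$, use the bound on $U$. If $c<1$ and $\delta d>1$, use $\nu\ge\delta>1/d$. Thus at the threshold $\nu=0$, the Coulomb tail takes the place of the spectral gap.

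We now use an Agmon-type weight [2]. Put $h=\sqrt{1+d}+\sqrt{2-\mu}\,d$. By (19),
$$c^2|\nabla h|^2\le\frac{c^2}{2(1+d)}+2\nu\le C(\nu+U).$$
Take $G=e^{2\gamma\min(h,n)}$. For a small uniform $\gamma>0$,
$$c|\nabla G||u||v|\le G\big(\tfrac14|u|^2+4\gamma^2c^2|\nabla h|^2|v|^2\big)\le G\big(\tfrac14|u|^2+\tfrac12(\nu+U)|v|^2\big).$$
We have $1-U\ge\frac12-U\mathbf 1_Z$, and $h=1$ on $Z$. So (14) gives
$$\int G\big(\tfrac14|u|^2+\tfrac12(\nu+U)|v|^2\big)\le e^{2\gamma}\int_ZU|u|^2\le C.$$
Let $n\to\infty$, and use (19) together with $1+d\le Ce^{\gamma h}$. We obtain
$$\int e^{\gamma h}|z|^2\le C.\tag{20}$$
The upper component of (12) and (15) give
$$\|\nabla w\|_2=\|\sigma\cdot p\,w\|_2\le\|u\|_2+\|W\Psi\|_2\le C.$$
Together with Step 1, this proves $\|z\|_{H^1}\le C$.

**Step 4: force balance.** Let $(s,t)$ be a bounded component of $\mathbb R\setminus Z_3$ of length $L=t-s\ge4R_1$. We show that $L\le C$. By symmetry we may assume $s+t\ge0$.

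Let $\chi$ equal $0$ on $(-\infty,s+L/2]$, equal $1$ on $[s+3L/4,\infty)$, and be affine in between. Apply (7) with $X=\chi(x_3)e_3$.

Where $\chi'(x_3)\neq0$ we have $d\ge L/4$. Also $c|T_{33}|\le|z||\nabla z|$. By (20), the left side of (7) is at most $CL^{-1}e^{-\gamma\sqrt L/4}$.

On the right side, $X\cdot\nabla a\le0$, because $\chi$ vanishes for $x_3\le0$. So the last term, with its minus sign, is nonnegative. The integrand of the double integral is also nonnegative, because $K\ge0$ and $\chi$ is nondecreasing.

Restrict that integral to $x\in B_{R_1}(te_3)$ and $y\in B_{R_1}(se_3)$. There $X(x)-X(y)=e_3$, $x_3-y_3\ge L/2$ and $|x-y|\le3L/2$. By (9) and (18), the right side of (7) is at least $\kappa L^{-2}$. Thus
$$\kappa L^{-2}\le CL^{-1}e^{-\gamma\sqrt L/4},$$
which bounds $L$.

The set $Z_3$ is symmetric, is covered by boundedly many intervals of bounded length, and has gaps of bounded length. It is therefore uniformly bounded, and so is $Z$. Hence $d(x)\ge|x|-C$, and (20) completes the proof. ∎

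## 4. Solutions with large action

We use a symmetric linking argument in the spirit of [3, 6]. Both bounds on the critical level must be uniform in $(c,\delta)$.

The usual lower bound uses a subspace of finite codimension and requires a compact embedding. We replace that subspace by the zero set of a nonlinear odd map. The construction uses thresholding and a Vandermonde matrix, as in sparse recovery.

**Lemma 7.** *For every $b>0$ there are $R>0$, $n\in\mathbb N$ and an odd continuous map $\Theta:L^2\to\mathbb R^n$ such that, for all admissible $(c,\delta)$,*
$$\Psi\in E^+,\quad\|\Psi\|_c=R,\quad\Theta(\Psi)=0\quad\Longrightarrow\quad I(\Psi)\ge b.$$

*Proof.* Put $R^2=2b+2$. Divide each unit lattice cube into cubes of side $1/L$, where $L$ is a large integer. Let $(g_j)_{j\ge1}$ be the real orthonormal system formed by the normalized indicator functions of the small cubes, multiplied by a real orthonormal basis of $\mathbb C^4$. Put $\xi_j=\langle\Psi,g_j\rangle$.

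On a small cube $\Omega$, with $\Psi_\Omega$ the mean of $\Psi$,
$$\int_\Omega|\Psi-\Psi_\Omega|^2=\frac1{2|\Omega|}\iint_{\Omega^2}|\Psi(x)-\Psi(y)|^2\le\frac CL\iint_{\Omega^2}\frac{|\Psi(x)-\Psi(y)|^2}{|x-y|^4}.$$
Each unit cube supports $8L^3$ of the $g_j$. Consequently
$$[\Psi]\le\sqrt{8L^3}\,\sup_j|\xi_j|+CL^{-1/2}\|\Psi\|_{H^{1/2}}.\tag{21}$$

Let $\vartheta(t)=\operatorname{sgn}(t)(|t|-L^{-2})_+$ and $n=\lceil R^2L^4\rceil$. Define
$$\Theta(\Psi)=\Big(\sum_jj^{-l}\vartheta(\xi_j)\Big)_{l=0}^{n-1}.$$
On any $L^2$-ball of radius $L^{-2}/2$, only finitely many indices contribute. So $\Theta$ is continuous, and it is clearly odd.

Let $\Psi$ be as in the statement. Since $\|\Psi\|_2\le R$, at most $n$ of the numbers $\vartheta(\xi_j)$ are nonzero. Vandermonde matrices with distinct nodes are invertible, so $\Theta(\Psi)=0$ forces all of them to vanish. Thus $|\xi_j|\le L^{-2}$ for all $j$.

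By (21) and (13), $[\Psi]\le C(1+R)L^{-1/2}$. By (11),
$$Q(\Psi)\le C\|\Psi\|_{12/5}^4\le C[\Psi]^{1/3}R^{11/3}\le4,$$
provided $L$ is large in terms of $R$. Hence $I(\Psi)\ge R^2/2-1=b$. ∎

**Lemma 8.** *For every $n$ there is $b'<\infty$ such that, for every admissible $(c,\delta)$, some subspace $F\subset E^+$ of dimension $n+1$ satisfies $I\le b'$ on $F\oplus E^-$.*

*Proof.* Fix an $(n+1)$-dimensional space $F_0\subset C_c^\infty\cap\mathcal S$ of spinors with zero lower component. For example, in (2) take $f_2=f_3=f_4=0$, with $f_1$ supported in $r>0$ and of the appropriate parity in $x_3$.

For $f\in F_0$, the formula for $P^+$ gives
$$\|P^+f\|_2^2=\langle P^+f,f\rangle\ge\tfrac12\|f\|_2^2.$$
So $F=P^+F_0$ has dimension $n+1$. The uniform symbol bounds give
$$\|P^+f\|_c+\|\langle x\rangle^4P^+f\|_2\le C\|f\|_2,$$
where $C$ now depends on $F_0$.

Let $\Psi=P^+f+\Psi^-$. By (10) and $a^{-1/2}\le\langle x\rangle^{1/2}$,
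$$\tfrac12\|f\|_2^2\le\langle\Psi,P^+f\rangle\le[\sqrt a\,\Psi]\sum_\square\|a^{-1/2}P^+f\|_{L^2(\square)}\le CQ(\Psi)^{1/4}\|f\|_2.$$
Hence $I(\Psi)\le CQ^{1/2}-Q/4$, which is bounded above. ∎

**Proposition 9.** *For every $b>0$ there is $b'\ge b$ such that, for every $c\ge2^{-1/2}$, equation (12) with $\delta=0$ has a solution $\Psi\in E$ with $4b\le Q(\Psi)\le4b'$.*

*Proof.* Take $R,n,\Theta$ from Lemma 7, and take $b'\ge b$ and $F$ from Lemma 8. First fix an admissible pair with $\delta>0$, so that $\nu>0$.

**Finite dimensions.** Choose increasing finite-dimensional spaces $E_j^\pm\subset E^\pm$ with dense unions and with $F\subset E_j^+$. Put $E_j=E_j^+\oplus E_j^-$. By (10), the quartic form $Q$ is positive on $E_j\setminus\{0\}$. Thus $I|_{E_j}$ is an even polynomial with compact superlevel sets.

Suppose that $I|_{E_j}$ has no critical value in $[b,b']$. A cut-off negative gradient flow then gives an odd homeomorphism $\eta$ of $E_j$, equal to the identity outside a compact set, such that
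$$\eta(\{I\le b'\})\subset\{I<b\}.$$
The set $O=\{\Psi\in F\oplus E_j^-:\|\eta(\Psi)\|_c<R\}$ is a bounded symmetric open neighbourhood of $0$. Consider the odd map
$$\partial O\to E_j^-\times\mathbb R^n,\qquad\Psi\mapsto\big(P^-\eta(\Psi),\ \Theta(\eta(\Psi))\big).$$
Its target has smaller dimension than $F\oplus E_j^-$, so it has a zero $\Psi$ by the Borsuk–Ulam theorem. Lemma 7 gives $I(\eta(\Psi))\ge b$. Lemma 8 gives $I(\Psi)\le b'$, and so $I(\eta(\Psi))<b$. This is a contradiction.

Therefore $I|_{E_j}$ has a critical point $\Psi_j$ with $b\le I(\Psi_j)\le b'$.

**The limit $j\to\infty$.** Lemma 5 applies to $\Psi_j$, so $4b\le Q(\Psi_j)\le4b'$. Together with Lemma 4, it gives
$$\|\Psi_j\|_c\le C\|\sqrt a\,\Psi_j\|_{12/5}\le C\|\Psi_j\|_{H^{1/2}}^{11/12}.$$
Since $c$ is fixed and $\nu>0$, the sequence is bounded in $H^{1/2}$. Pass to a subsequence with weak limit $\Psi\in E$.

Since $a\to0$ at infinity, $\sqrt a\,\Psi_j\to\sqrt a\,\Psi$ strongly in $L^{12/5}$. Hence $4b\le Q(\Psi)\le4b'$, and $H_c\Psi-W\Psi$ annihilates $E$. This element of $H^{-1/2}$ is invariant under the symmetry group. Averaging test functions over the group shows that it vanishes.

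**The limit $\delta\to0$.** Given any $c\ge2^{-1/2}$, choose admissible pairs $(c_j,\delta_j)\to(c,0)$ with $\delta_j>0$. By Proposition 6, the solutions just constructed are bounded in $H^1$ and have uniformly small $L^2$ tails. A subsequence converges weakly in $H^1$ and strongly in $L^2\cap L^{12/5}$. Both the equation and the bounds on $Q$ pass to the limit. ∎

## 5. Proof of Theorem 1

Write (4) as $\mathcal F(\mu,z)=0$. By (5),
$$\mathcal F:\mathbb R\times(H^2\cap\mathcal S)\to H^1\cap\mathcal S$$
is a continuous polynomial map. In these variables, $Q$ is the polynomial
$$\mathcal Q(\mu,z)=\mathcal D(|u|^2+\mu|w|^2)-4\mu\sum_{j=1}^3\mathcal D(\operatorname{Re}u^*\sigma_jw).$$
Given $b$, take $b'$ from Proposition 9. Let $\mathcal Z_b$ be the closure in $\mathbb R\times(H^2\cap\mathcal S)$ of
$$\{(\mu,z):\ 0<\mu\le2,\ \ \mathcal F(\mu,z)=0,\ \ 4b\le\mathcal Q(\mu,z)\le4b'\}.$$

**Bounds.** Proposition 6 bounds $\mathcal Z_b$ in $H^1$. System (4) and (5) then bound it in every $H^s$, by induction. On unit balls $B$ we have
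$$\|z\|_{C^j(B)}\le C_j\|z\|_{L^2(B)}^{1/2}\|z\|_{H^{2j+4}(B)}^{1/2}.$$
So the weighted estimate of Proposition 6 gives (b), uniformly on $\mathcal Z_b$. In particular, $\mathcal Z_b$ is compact. By Proposition 9, it projects onto $[0,2]$.

Identity (8) reads $\|u\|_2^2-(2-\mu)\|w\|_2^2=\mathcal Q/2$. Hence, for some finite $\Lambda(b)>2b$,
$$2b\le\|u\|_2^2+\mu\|w\|_2^2\le\Lambda(b)\qquad\text{on }\mathcal Z_b.$$
Choose $b_k\to\infty$ with $2b_{k+1}>\Lambda(b_k)$, and set $\lambda_k=2b_k$ and $\Lambda_k=\Lambda(b_k)$. Any choice of $z_k(\mu)$ with $(\mu,z_k(\mu))\in\mathcal Z_{b_k}$ satisfies (a) and (b).

**Analytic branches.** It remains to make a choice satisfying (c). We use the standard tools of analytic bifurcation theory [7].

Fix $b=b_k$ and $\mu_0\in[0,2)$. By compactness, some point $(\mu_0,z_0)\in\mathcal Z_b$ is a limit of points of $\mathcal Z_b$ with $\mu>\mu_0$. The constant-coefficient part of $D_z\mathcal F(\mu_0,z_0)$ is
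$$\begin{pmatrix}1&\sigma\cdot p\\\sigma\cdot p&\mu_0-2\end{pmatrix},\qquad\text{with inverse}\qquad\frac1{|p|^2+2-\mu_0}\begin{pmatrix}2-\mu_0&\sigma\cdot p\\\sigma\cdot p&-1\end{pmatrix}.$$
It is an isomorphism $H^2\cap\mathcal S\to H^1\cap\mathcal S$.

Up to complex conjugation, the other terms have the form $h\mapsto(N*(fg))h$ or $h\mapsto(N*(fh))g$, with Schwartz functions $f,g$. The first kind is compact from $H^2$ to $H^1$, because the multiplier and its derivatives vanish at infinity. The second kind is compact by (5), on writing $fh=(\langle x\rangle f)(\langle x\rangle^{-1}h)$. Thus $D_z\mathcal F(\mu_0,z_0)$ is Fredholm.

By the analytic Lyapunov–Schmidt reduction, the zeros of $\mathcal F$ near $(\mu_0,z_0)$ are the points $(\mu,z(\mu,\xi))$ with $\Phi(\mu,\xi)=0$. Here $\xi$ lies near $0$ in a finite-dimensional space, $z$ and $\Phi$ are real analytic, and $\Phi$ has finitely many components. The set
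$$\{(\mu,\xi):\ \Phi(\mu,\xi)=0,\ \ \mu>\mu_0,\ \ 4b\le\mathcal Q(\mu,z(\mu,\xi))\le4b'\}$$
is semianalytic, and its closure contains $(\mu_0,0)$.

The curve selection lemma [15] states that each point in the closure of a semianalytic set is the value at $t=0$ of a real analytic curve that lies in the set for small $t>0$. Along such a curve, $\mu(t)-\mu_0=t^n\chi(t)$ with $n\ge1$, $\chi$ analytic and $\chi(0)>0$. After an analytic change of parameter, $\mu=\mu_0+t^n$.

This gives a section of $\mathcal Z_b$ over some interval $[\mu_0,\mu_0+\epsilon)$ that is a convergent power series in $(\mu-\mu_0)^{1/n}$. If $\mu_0>0$, the same argument works to the left of $\mu_0$.

So every $\mu_0\in[0,2)$ has a relative neighbourhood carrying a section that is analytic away from $\mu_0$. Cover each interval $[2-2/j,\ 2-2/(j+1)]$, $j\ge1$, by finitely many such neighbourhoods, and subdivide it accordingly. Use one section on each piece, keeping the section based at $0$ for small $\mu$. At $\mu=2$, choose any point of the fibre. This proves (c). ∎

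## 6. Proof of Theorem 2

The Hermitian unitary matrix $\Gamma:(u,v)\mapsto(-iv,iu)$ anticommutes with $\alpha_j$ and $\beta$. Therefore $\phi=\Gamma\psi$ solves (1) if and only if
$$(D+\omega)\psi=W\psi,\qquad D=\alpha\cdot p+\beta,$$
where $W$ is formed from $\psi$ with $\delta=0$. This is (6) with $c=1$ and $M=\beta+\omega$. No symmetry is assumed in this section.

**The case $\omega\le-1$.** For $\psi=(u,v)$, identity (8) gives
$$(1+\omega)\|u\|_2^2-(1-\omega)\|v\|_2^2=Q/2\ge0.$$
So $v=0$ and $Q=0$. Then $J=0$, hence $\mathcal D(\rho)=Q=0$, and $\psi=0$.

**The case $\omega>1$.** Put $k^2=\omega^2-1>0$. Applying $D-\omega$ to the equation gives
$$-(\Delta+k^2)\psi=(D-\omega)(W\psi).\tag{22}$$
We follow the classical scheme for excluding embedded eigenvalues [12, §14.7]: first rapid decay, then a Carleman estimate. Since no decay rate for $W$ is known at the outset, the first step uses the nonlinear identity (7).

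**Step 1: $\psi$ is a Schwartz function.** Fix $s\ge1$. For $0<\epsilon\le1$ put
$$g=\Big(\frac{1+|x|^2}{1+\epsilon|x|^2}\Big)^s,\qquad X=g(x)\,x,\qquad h_{jl}=\partial_jX_l.$$
The function $g$ is bounded, radial and nondecreasing. The matrix $h$ is symmetric. Uniformly in $\epsilon$,
$$g\le h\le Cg,\qquad|\nabla g|+|\nabla h|\le Cg/\langle x\rangle,\qquad|X(x)-X(y)|\le C(g(x)+g(y))|x-y|.$$
Set
$$e=|\psi|^2+|\nabla\psi|^2,\qquad\eta=V+|\nabla W|+\langle x\rangle^{-1},\qquad\mathcal R=\int g\,\eta\,e,\qquad Y=h_{jl}\alpha_jp_l.$$
By (7) and $0\le K\le2\rho(x)\rho(y)$,
$$|\langle\psi,Y\psi\rangle|\le C\int gV\rho\le C\mathcal R.$$

On the other hand, $D\alpha_j+\alpha_jD=2p_j$, so
$$DY+YD=2h_{jl}p_jp_l-i(\alpha\cdot\nabla h_{jl})\alpha_jp_l.$$
Using $-\omega\psi=(D-W)\psi$ and integrating by parts,
$$\begin{aligned}-2\omega\langle\psi,Y\psi\rangle&=\langle(D-W)\psi,Y\psi\rangle+\langle\psi,Y(D-W)\psi\rangle\\&=2\int h_{jl}\operatorname{Re}(\partial_j\psi^*\partial_l\psi)+O(\mathcal R).\end{aligned}$$
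Hence $\int g|\nabla\psi|^2\le C\mathcal R$. Pairing (22) with $g\psi$ gives
$$k^2\int g|\psi|^2=\int g|\nabla\psi|^2+O(\mathcal R).$$
Altogether, $\int ge\le C\int g\eta e$.

By Lemma 3, $\eta\to0$ at infinity. So the part of the right side outside a large ball, independent of $\epsilon$, can be absorbed into the left side. Letting $\epsilon\to0$ gives $\int\langle x\rangle^{2s}e<\infty$. Since $s$ is arbitrary and $\psi$ lies in every Sobolev space, $\psi$ is a Schwartz function.

Now $\operatorname{div}J=0$ gives $\int J_l=-\int x_l\operatorname{div}J=0$. The multipole expansion then yields
$$V\le C\langle x\rangle^{-1},\qquad|A|+|\nabla V|+|\nabla A|\le C\langle x\rangle^{-2}.$$
Since $(D-\omega)(V\psi)=V(W-2\omega)\psi-i(\alpha\cdot\nabla V)\psi$, equation (22) implies
$$|(\Delta+k^2)\psi|\le C\langle x\rangle^{-1}|\psi|+C\langle x\rangle^{-2}|\nabla\psi|.\tag{23}$$

**Step 2: a Carleman estimate.** Let $r=|x|=e^t$ and $\varphi(t)=\tau(t+e^{-t})$, with $\tau\ge2$. We claim that every Schwartz function $f$ supported in $r\ge3$ satisfies
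$$\tau\int e^{2\varphi}\big(|f|^2+r^{-1}|\nabla f|^2\big)dx\le C\int e^{2\varphi}r^2|(\Delta+k^2)f|^2dx,\tag{24}$$
with $C$ independent of $\tau$.

Put $\zeta=e^\varphi r^{1/2}f$. Then $e^\varphi r^{5/2}(\Delta+k^2)f=(S_1+S_2)\zeta$, where
$$S_1=\partial_t^2+\Delta_{S^2}-\tfrac14+\varphi'^2+k^2e^{2t},\qquad S_2=-2\varphi'\partial_t-\varphi''.$$
We work in $L^2(\mathbb R\times S^2)$, whose measure is $r^{-3}dx$. Integration by parts gives
$$2\langle S_1\zeta,S_2\zeta\rangle=\int4\varphi''|\zeta_t|^2+\big(4\varphi'^2\varphi''-\varphi''''+4k^2\varphi'e^{2t}\big)|\zeta|^2.$$
On the support of $\zeta$ we have $\tau/2\le\varphi'\le\tau$ and $\varphi''=\varphi''''=\tau e^{-t}$. Therefore
$$\|S_1\zeta\|^2+\int\tau e^{-t}|\zeta_t|^2+(\tau^3e^{-t}+\tau e^{2t})|\zeta|^2\le C\|(S_1+S_2)\zeta\|^2.$$
Pairing $S_1\zeta$ with $\tau e^{-t}\zeta$ gives
$$\tau\int e^{-t}|\nabla_{S^2}\zeta|^2\le\|S_1\zeta\|^2+C\int(\tau^3e^{-t}+\tau e^{2t})|\zeta|^2.$$
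Finally,
$$e^{2\varphi}r^3|\nabla f|^2\le C\big(|\zeta_t|^2+\tau^2|\zeta|^2+|\nabla_{S^2}\zeta|^2\big).$$
These three inequalities prove (24).

**Step 3: conclusion.** Apply (24) to $f=\chi\psi$, where $\chi$ is smooth, vanishes for $r\le3$, and equals $1$ for $r\ge4$. By (23), for large $\tau$ the part of the right side over $r\ge4$ is absorbed into the left side. Since $\varphi$ is increasing there,
$$\int_{r\ge5}|\psi|^2\le Ce^{2\varphi(\log4)-2\varphi(\log5)}\longrightarrow0\qquad(\tau\to\infty).$$
So $\psi=0$ for $r\ge5$.

By (23), $|\Delta\psi|\le C(|\psi|+|\nabla\psi|)$ on $\mathbb R^3$. A smooth vector-valued function that satisfies this inequality and vanishes on an open set vanishes identically [4]. Hence $\psi=0$. ∎

## References

1. S. Abenda, *Solitary waves for Maxwell–Dirac and Coulomb–Dirac models*, Ann. Inst. H. Poincaré Phys. Théor. 68 (1998), 229–244.
2. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
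3. A. Ambrosetti, P. H. Rabinowitz, *Dual variational methods in critical point theory and applications*, J. Funct. Anal. 14 (1973), 349–381.
4. N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.
5. R. Beig, R. Schoen, *On static n-body configurations in relativity*, Class. Quantum Grav. 26 (2009), 075014.
6. V. Benci, *On critical point theory for indefinite functionals in the presence of symmetries*, Trans. Amer. Math. Soc. 274 (1982), 533–572.
7. B. Buffoni, J. Toland, *Analytic Theory of Global Bifurcation*, Princeton University Press, 2003.
8. P. Chen, Q. Guo, X. Zeng, *Uniqueness, nondegeneracy, and asymptotic expansions of ground states for the Dirac–Coulomb system*, arXiv:2609.22953.
9. A. Comech, D. Stuart, *Small amplitude solitary waves in the Dirac–Maxwell system*, Commun. Pure Appl. Anal. 17 (2018); arXiv:1210.7261.
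10. M. J. Esteban, V. Georgiev, É. Séré, *Stationary solutions of the Maxwell–Dirac and the Klein–Gordon–Dirac equations*, Calc. Var. PDE 4 (1996), 265–281.
11. M. Ghimenti, J. Van Schaftingen, *Nodal solutions for the Choquard equation*, J. Funct. Anal. 271 (2016), 107–135.
12. L. Hörmander, *The Analysis of Linear Partial Differential Operators II*, Springer, 1983.
13. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 223–283.
14. A. G. Lisi, *A solitary wave solution of the Maxwell–Dirac equations*, J. Phys. A 28 (1995), 5385–5392.
15. S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS, 1965.
16. M. Nolasco, *A normalized solitary wave solution of the Maxwell–Dirac equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 38 (2021), 1681–1702.
17. C. Radford, *The stationary Maxwell–Dirac equations*, J. Phys. A 36 (2003); arXiv:math-ph/0112037.
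18. M. Wakano, *Intensely localized solutions of the classical Dirac–Maxwell field equations*, Progr. Theoret. Phys. 35 (1966), 1117–1141.
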